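# Convex Cayley configuration spaces: a complete characterization in dimension three, and its failure in every higher dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sitharam and Gao characterized the sets of non-edges on which the Cayley configuration space of a planar linkage is always convex. In dimension three, Sims and Sitharam settled the case of one non-edge and conjectured that their criterion holds in every dimension. We give the three-dimensional characterization for arbitrary sets of non-edges. It involves one new obstruction, which needs two non-edges, and it can be tested in polynomial time. We also show that both implications of the Sims–Sitharam conjecture are false in every dimension d ≥ 4.

## 1. Results

Let H be a finite simple graph, let F ⊆ E(H), and let ℓ assign a nonnegative squared length to each edge outside F. The *Cayley configuration space* is

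$$\Omega^d(H,F,\ell)=\{(|p_u-p_v|^2)_{uv\in F} : p\in(\mathbb R^d)^{V(H)},\ |p_u-p_v|^2=\ell_{uv}\text{ for all }uv\in E(H)\setminus F\}.$$

Thus the linkage is G = H − F, and F is a set of its non-edges. The pair (H,F) is *d-convex* if this space is convex for every ℓ. An edge f has the *single interval property* (*d-SIP*) in H if (H,{f}) is d-convex. The empty set counts as a convex set, an interval and a clique.

A graph is *d-flattenable* (or d-realizable) if all edge lengths realizable in some Euclidean space are realizable in ℝᵈ. This property is minor-closed. Its forbidden minors are K_{d+2} for d ≤ 2, and K₅ and K₂,₂,₂ for d = 3 [1, 2].

An *atom* of H is a maximal induced subgraph with no clique separator. In particular, atoms are connected. A *model* of M in a connected graph A is a partition of V(A) into connected *branch sets*, indexed by V(M), such that the branch sets of adjacent vertices *touch*, that is, are joined by an edge. A *d-model* is a model of a minor-minimal non-d-flattenable graph. Consider the following condition on (H,F).

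> **(C_d)** For every atom A of H and every d-model in A, a single branch set contains all ends of all edges of F ∩ E(A).

### Previous results

* For d ≤ 2, (H,F) is d-convex if and only if no atom containing an edge of F has a K_{d+2} minor. This is due to Sitharam and Gao [8, Theorem 5.11]. It is equivalent to (C_d); see [7, §2].
* (H,F) is d-convex for *every* F if and only if H is d-flattenable. Sitharam and Gao [8] proved "if" for all d and "only if" for d ≤ 3. Sitharam and Willoughby [9] proved the equivalence for all d.
* For a prescribed F in dimension three, the best previous result is the following.

**Theorem SS** (Sims and Sitharam [7]). *For d ≤ 3, an edge f has the d-SIP in H if and only if (H,{f}) satisfies (C_d).*

Sims and Sitharam present this as a first step towards characterizing d-convex pairs. They conjecture that it holds for all d ≥ 4.

### New results

**Theorem A.** *For every graph H and every F ⊆ E(H), the pair (H,F) is 3-convex if and only if it satisfies (C₃).*

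**Theorem B.** *For every d ≥ 4 there are graphs H₁ and H₂ on d + 4 vertices, each with an edge f, such that:*

1. *f has the d-SIP in H₁, but (H₁,{f}) violates (C_d);*
2. *(H₂,{f}) satisfies (C_d), but f does not have the d-SIP in H₂.*

So (C_d) characterizes d-convexity exactly when d ≤ 3.

**Corollary C.**

1. *(H,F) is 3-convex if and only if (H,F′) is 3-convex for every F′ ⊆ F with |F′| ≤ 2. The bound 2 cannot be replaced by 1.*
2. *3-convexity can be decided in polynomial time. This remains true if specified edges outside F carry distance intervals instead of distances.*

The proof of Theorem A uses Theorem SS. The new ingredients are a structure lemma for branch sets (§3), a construction of L-shaped configuration spaces (§5), and a transfer lemma (§6). Theorem B is proved independently in §7. We do not characterize d-convexity for d ≥ 4, or mere connectedness when |F| ≥ 2.

## 2. Elementary facts

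**(F1)** Realizations in ℝᵈ of two graphs that meet in a clique can be glued by an isometry, provided their lengths agree on the clique.

**(F2)** Disjoint connected vertex sets in a connected graph can be enlarged to a partition into connected sets. Hence a model in a connected subgraph extends to a model in the whole graph.

**(F3)** If H is d-flattenable, then every (H,F) is d-convex. Indeed, its Cayley configuration spaces are sections of a projection of the convex cone of squared distance matrices [8].

**(F4)** In ℝ³, the distance between the ends of a two-edge path ranges over a compact interval. Every nonempty compact interval in [0,∞) arises in this way [8].

**(F5)** If A is an atom of H and D is a component of H − V(A), then the neighbours of D in A form a clique.

To prove (F5), suppose two such neighbours are nonadjacent, and join them by an induced path P through D. Delete a clique K from the subgraph induced by V(A) ∪ V(P). What remains of A is connected. Any other component would be a subpath of the interior of P, and its two neighbours on P would be nonadjacent vertices of K. So this subgraph has no clique separator, contradicting the maximality of A.

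In §§3–6, "model" means 3-model, and realizations are in ℝ³. An edge of a connected graph is *locked* if its ends lie in the same branch set of every model. By (F2) and Theorem SS, **a locked edge has the 3-SIP**.

## 3. Branch sets containing locked edges

Fix a model of M ∈ {K₅, K₂,₂,₂} in a 2-connected graph A, and fix a branch set W. We identify branch sets with vertices of M, so W has four neighbours in M. For S ⊆ W, let Λ(S) be the set of branch sets other than W that touch S.

A *split* of W is a pair of disjoint connected sets X, Y ⊆ W with the following properties.

* **(S1)** Exactly one vertex x of X has a neighbour in W ∖ X, and exactly one vertex y of Y has a neighbour in W ∖ Y.
* **(S2)** Λ(X) and Λ(Y) partition the four neighbours of W in M into two pairs, and each pair is an edge of M.
* **(S3)** Λ(W ∖ (X ∪ Y)) = ∅.

The *neck* of the split is the subgraph N induced by (W ∖ (X ∪ Y)) ∪ {x,y}. It is connected, and only x and y have neighbours outside it. Every edge inside W lies in X, Y or N.

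**Lemma 1.** *If F₀ is a nonempty set of locked edges inside W, then W has a split whose neck contains F₀.*

*Proof.* **Step 1.** Suppose W is partitioned into connected sets U and U′, with Λ(U) and Λ(U′) nonempty, and a locked edge f joins U to U′. We show that Λ(U) and Λ(U′) satisfy (S2).

Suppose U touches at least three of the four neighbours of W. If it misses one, move U′ into that branch set. If it misses none, move U′ into any member of Λ(U′). Either way we obtain a model separating the ends of f, which is impossible. By symmetry, U and U′ touch complementary pairs of the four neighbours. This settles the case M = K₅.

Now let M = K₂,₂,₂. Let B₁, B₂, B₃, B₄ be the neighbours of W in cyclic order, and let B₅ be the remaining branch set. If U touches B₁ and B₃, then

B₁ ∪ U, B₂ ∪ U′, B₃, B₄, B₅

is a model of K₅ separating the ends of f. So we may assume that U touches B₁, B₂ and that U′ touches B₃, B₄. If U also touches B₅, then

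U, B₁, B₂ ∪ B₃, B₄ ∪ U′, B₅

is such a model. The same argument applies to U′. This proves (S2).

**Step 2: one edge.** Let f = uv ∈ F₀, and let D be the block of A[W] containing f. The block may be a single edge. For w ∈ V(D), let W_w be the component of A[W] − E(D) containing w. These sets partition W. Call w *active* if Λ(W_w) ≠ ∅. There are at least two active vertices, since a unique one would be a cut vertex of A.

Take an st-numbering of D [4]. This is an ordering of V(D) from u to v in which every initial segment and every final segment is connected. Cutting this order anywhere between two active vertices gives a partition of W to which Step 1 applies.

Suppose an active vertex w lies between two others. Let U be the union of the sets W_{w′} with w′ before w. The cut just before w shows that Λ(U) is a pair disjoint from Λ(W_w). The cut just after w shows that Λ(U) ∪ Λ(W_w) is a pair. This is a contradiction.

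So there are exactly two active vertices x and y. By Step 1, (W_x, W_y) is a split, and its neck contains f.

**Step 3: all edges.** Choose a split (X,Y) whose neck N has as many vertices as possible. Suppose f′ ∈ F₀ is not in N; say it lies in X. Then its block in A[W] lies in X. Let (X′,Y′) be the split that Step 2 constructs from this block.

The set V(N) ∪ Y is connected by edges outside the block, and it touches other branch sets. So it lies in one of X′, Y′, say in Y′. Then X′ ⊊ X. By (S2), Λ(Y′) = Λ(Y) and Λ(X′) = Λ(X).

A vertex of W ∖ (X′ ∪ Y) with a neighbour outside W would lie in both X and Y′, by (S3). This is impossible, since Λ(X) ∩ Λ(Y′) = ∅. So (X′,Y) is a split with a larger neck, a contradiction. ∎

Suppose now that A has no clique separator. Then either the neck N is the single edge xy, or {x,y} is a separator and x, y are nonadjacent. In the second case, put O = A − (V(N) ∖ {x,y}). We are then in the following situation.

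> **(∗)** A is 2-connected and is the union of two connected subgraphs N and O that share exactly two vertices x, y. These vertices are nonadjacent.

Write N⁺ for N together with a new vertex adjacent to x and y.

**Lemma 2.** *Assume (∗), and let f ∈ E(N).*

1. *V(N) has a partition into connected sets N_x ∋ x and N_y ∋ y that are joined by f.*
2. *If f is locked in A, then xy is locked in O + xy.*
3. *For every model in N⁺ there is a model in A inducing the same partition of V(N).*

*Proof.* (1) By Menger's theorem, there are two disjoint paths from the ends of f to {x,y}. They lie in N. Apply (F2).

(2) Given a model in O + xy that separates x and y, add N_x and N_y to the branch sets of x and y. This gives a model in A separating the ends of f.

(3) Replace the new vertex by the interior of an x–y path in O, and apply (F2). ∎

## 4. Condition (C₃) implies convexity

We use induction on |V(H)|.

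Suppose first that H has a clique separator. Write H as the union of two proper induced subgraphs that meet in a clique. Each atom of either subgraph lies in an atom of H, so both subgraphs inherit (C₃) by (F2). By (F1), a Cayley configuration space of H is the intersection of the preimages, under coordinate projections, of those of the two subgraphs. It is therefore convex.

Now suppose H has no clique separator. By (F3), we may assume that F ≠ ∅ and that H has a model. Then H is 2-connected. By (C₃), the edges of F are locked and lie in one branch set. Lemma 1 gives a neck N containing F. If N is a single edge, Theorem SS finishes the proof.

Otherwise (∗) holds with A = H. Fix lengths on the edges outside F; these include all edges of O. By Lemma 2(2), the distances between x and y in realizations of O form a compact interval. If this interval is empty, so is the Cayley configuration space. If not, (F1) and (F4) let us replace O by a two-edge path without changing that space.

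The resulting graph N⁺ is smaller than H. By (F2) and Lemma 2(3), the pair (N⁺,F) satisfies (C₃). The induction hypothesis applies. ∎

## 5. Two split vertices give an L-shape

Let M ∈ {K₅, K₂,₂,₂}, and let w₁, w₂ be distinct vertices of M. Form a graph Q by replacing each wᵢ with two nonadjacent vertices xᵢ and yᵢ. Each of these inherits two of the four edges at wᵢ, and those two edges must lie in a triangle of M. We call Q a *double split* of M.

**Proposition 3.** *Let Q be a double split, and let 0 < θ < 1. There are edge lengths on Q and numbers r₁, r₂ > 0 with the following properties. Write ρᵢ for the distance between xᵢ and yᵢ.*

* *(a) No realization has both ρ₁ ≤ θr₁ and ρ₂ ≤ θr₂.*
* *(b) Every pair (ρ₁,ρ₂) in ({r₁} × [0,r₂]) ∪ ([0,r₁] × {r₂}) occurs in a realization.*

We perturb a nearly collinear planar configuration of M into a four-dimensional one. Opening either split vertex then allows a realization in ℝ³, but the two openings hardly help each other.

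*Proof.* **Step 1: notation.** Call w₁ vertex 0. Label its neighbours 1, 2, 3, 4 so that x₁ inherits the edges to 1, 2 and y₁ inherits the edges to 3, 4. For K₂,₂,₂, also arrange that 1234 is a cycle, and call the sixth vertex h.

By symmetry, and by exchanging the names x₂ and y₂, it suffices to treat the following cases. The last two columns are explained below.

| M | w₂ | y₂ inherits the edges to | kl | ψ(z°)/2 |
|---|---|---|---|---|
| K₅ | 2 | 0, 1 | – | −2 |
| K₅ | 2 | 0, 3 | – | −4 |
| K₅ | 2 | 0, 4 | – | 6 |
| K₂,₂,₂ | 2 | 0, 1 | 34 | −2 |
| K₂,₂,₂ | 2 | 0, 3 | 34 | −6 |
| K₂,₂,₂ | h | 1, 2 | 34 | 24 |
| K₂,₂,₂ | h | 2, 3 | 41 | −6 |

Let Eᵢ be the set of the two edges at yᵢ. In every case y₁ and y₂ are nonadjacent.

For K₂,₂,₂, no edge of the triangle hkl lies in E₁ ∪ E₂, so this triangle survives in Q. We always give hk and hl half the length of kl. This forces h (or x₂, if w₂ = h) to be the midpoint of kl. The use of a degenerate triangle in K₂,₂,₂ goes back to [2].

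Let E₀ consist of the other ten edges of K₂,₂,₂, or of all ten edges of K₅. Put

$$\mathcal U=\{z\in\mathbb R^{\{0,\dots,4\}}:\textstyle\sum_j z_j=0\}.$$

Let e₀, …, e₄ be the standard basis, and put e_h = (e_k + e_l)/2. For an edge e = jm in E₀, put a_e = e_j − e_m. If e ∈ Eᵢ, orient it so that j = wᵢ.

Every quadratic form b on 𝒰 satisfies

$$b(z)=-\sum_{0\le j<m\le4}z_jz_m\,b(e_j-e_m),$$

$$2b(e_h-e_m)=b(e_k-e_m)+b(e_l-e_m)-\tfrac12 b(e_k-e_l).$$

For K₂,₂,₂, the second identity expresses the values on the non-edges 13 and 24 in terms of values on E₀. So in all cases the ten numbers b(a_e), e ∈ E₀, are linear coordinates on the ten-dimensional space of quadratic forms on 𝒰. In particular, there are quadratic forms ω_e such that

$$b(z)=\sum_{e\in E_0}\omega_e(z)\,b(a_e)\qquad\text{for all } b \text{ and } z.\tag{1}$$

For K₅ we have ω_{jm} = −z_j z_m. For K₂,₂,₂, the values we need are:

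* ω_{0m} = −z₀z_m in all cases;
* ω₁₂ = −z₁z₂, ω₂₃ = z₂(z₄ − z₃), ω_{h1} = −2z₁z₃ and ω_{h2} = −2z₂z₄ if kl = 34;
* ω_{h2} = −2z₂z₄ and ω_{h3} = −2z₁z₃ if kl = 41.

Up to translation, a placement of Q with the midpoint property is the same as a linear map q: 𝒰 → ℝ³ together with two vectors δ₁, δ₂. Here q(z) = Σ z_j q_j, where q_j is the position of vertex j (of xᵢ, if j = wᵢ), and δᵢ is the vector from xᵢ to yᵢ. Put δ_e = δᵢ for e ∈ Eᵢ, and δ_e = 0 for all other edges. The placement realizes squared lengths ℓ if and only if

$$|q(a_e)+\delta_e|^2=\ell_e\qquad(e\in E_0).\tag{2}$$

**Step 2: a planar configuration.** For κ > 0, put

$$p_0=(0,\kappa),\quad p_1=(-1,0),\quad p_2=(1,0),\quad p_3=(2,2\kappa),\quad p_4=(4,4\kappa),$$

and p_h = (p_k + p_l)/2. In every row of the table, and for both values of i, the two edges of Eᵢ have linearly independent directions in this configuration.

The associated linear map p: 𝒰 → ℝ² is onto. Its kernel is the plane

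$$Z=\{z\in\mathcal U:\ -z_1+z_2+2z_3+4z_4=0,\ \ z_0+2z_3+4z_4=0\}.$$

This plane does not depend on κ, and it contains z° = (0,1,1,−4,2). For z ∈ Z, define

$$\Phi_i(z)=2\sum_{e\in E_i}\omega_e(z)\,p(a_e)\in\mathbb R^2 .$$

The second coordinate of Φᵢ is proportional to κ, and the first does not depend on κ. The first coordinate of Φ₁(z) is 2z₀(2z₃ + 4z₄) = −2z₀².

Let ψ(z) be the first coordinate of Φ₂(z). Substituting z° gives the last column of the table. In particular, ψ(z°) ≠ 0.

**Step 3: choice of lengths.** We claim that there are κ, c₁, c₂ > 0 and a positive definite quadratic form g on Z such that

$$\theta\big(c_1|\Phi_1(z)|+c_2|\Phi_2(z)|\big)<g(z)\quad\text{for all } z\in Z\setminus\{0\},\tag{3}$$

$$\text{for each } i \text{ there is } z^{(i)}\in Z \text{ with } c_i|\Phi_i(z^{(i)})|>g(z^{(i)}).\tag{4}$$

Choose linear coordinates (α,β) on Z with α = z₀ and z° = (0,1). Fix μ with 1 < μ < 1/θ. For ε > 0, put

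$$g=\alpha^2+\varepsilon^2\beta^2,\qquad c_1=\mu/2,\qquad c_2=\mu\varepsilon^2/|\psi(0,1)|.$$

First consider the limit κ = 0, and write β′ = εβ. Then

$$c_1|\Phi_1|=\mu\alpha^2,\qquad c_2|\Phi_2|=\mu\,|\psi(\varepsilon\alpha,\beta')|/|\psi(0,1)|.$$

As ε → 0, the last expression tends to μβ′² uniformly on the circle α² + β′² = 1. So (3) holds for some small ε, which we fix. Condition (4) holds with z⁽¹⁾ = (1,0) and z⁽²⁾ = (0,1). By homogeneity and compactness, both conditions persist for a small κ > 0, which we also fix. This proves the claim.

Extend g to a positive definite form on 𝒰. For η > 0, set

$$\ell_e=|p(a_e)|^2+\eta\,g(a_e),\qquad r_i=c_i\eta .$$

We show that (a) and (b) hold for all sufficiently small η. Multiplying (2) by ω_e(z), summing, and using (1), we see that every realization satisfies

$$|q(z)|^2+\sum_e\omega_e(z)\big(2\langle q(a_e),\delta_e\rangle+|\delta_e|^2\big)=|p(z)|^2+\eta\,g(z)\qquad(z\in\mathcal U).\tag{5}$$

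**Step 4: proof of (a).** Suppose there are realizations with |δ₁| ≤ θc₁η and |δ₂| ≤ θc₂η along a sequence η → 0. By (2), the forms |q(·)|² tend to |p(·)|². After passing to a subsequence and applying an orthogonal map, we may assume q → p, where ℝ² ⊂ ℝ³.

Since dim 𝒰 = 4, each q has a unit kernel vector z_η. We may assume z_η → z, and then z ∈ Z. Evaluate (5) at z_η, discard the term |p(z_η)|² ≥ 0, divide by η, and take the limit. This gives

$$g(z)\le\theta\big(c_1|\Phi_1(z)|+c_2|\Phi_2(z)|\big),$$

contradicting (3).

**Step 5: proof of (b).** Fix i. Let v = cᵢΦᵢ(z⁽ⁱ⁾)/|Φᵢ(z⁽ⁱ⁾)| ∈ ℝ². Take δᵢ = τv for a real parameter τ, and take δ_{3−i} = 0. Fix a linear projection π: 𝒰 → Z. We first solve

$$|\tilde q(a_e)+\delta_e|^2+S(\pi a_e)=\ell_e\qquad(e\in E_0)\tag{6}$$

for a linear map q̃: 𝒰 → ℝ² and a quadratic form S on Z.

At τ = η = 0, the pair (q̃,S) = (p,0) is a solution. The derivative of the left side with respect to (q̃,S) sends (q′,S′) to the coordinates of the form 2⟨p(·),q′(·)⟩ + S′∘π. This map is onto, because the forms 2⟨p(·),q′(·)⟩ are exactly the quadratic forms that vanish on Z. By the implicit function theorem, (6) has a solution that depends smoothly on (τ,η) near (0,0) and equals (p,0) there.

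For 0 ≤ τ ≤ η we have q̃ = p + O(η). Multiply (6) by ω_e(z) and sum. Uniformly for bounded z ∈ Z, this gives

$$S(z)=\eta\,g(z)-\tau\langle\Phi_i(z),v\rangle+O(\eta^2).$$

For small η, the form S is therefore positive definite at τ = 0. By (4), it takes a negative value at τ = η. So at some τ ∈ (0,η) it is positive semidefinite and singular. Since dim Z = 2, we then have S = λ² for a linear form λ on Z.

Now q = (q̃, λ∘π) satisfies (2). It is a realization in ℝ³ with ρᵢ < rᵢ and ρ_{3−i} = 0.

Finally, y₁ and y₂ are nonadjacent vertices of degree two. They can be rotated independently about the lines through their neighbours. Our realization tends to p as η → 0, so by Step 2 the radii of the two circles stay bounded away from zero. Meanwhile r₁, r₂ → 0. Hence, for small η, rotation raises each ρ_j from its current value to any desired value up to r_j. Doing this for i = 1 and for i = 2 proves (b). ∎

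## 6. Convexity implies (C₃)

An edge of F may lie deep inside a neck. The next lemma shows that it still controls how far the neck can stretch.

Given lengths on N − f, let I(t) be the compact set of distances between x and y in those realizations of N in which f has squared length t.

**Lemma 4.** *Assume (∗), where A has no clique separator. Suppose that f ∈ E(N) and some edge of O are both locked in A. Then there are lengths on N − f, numbers t⁰, t¹ and θ ∈ (0,1) such that*

$$I(t^0)\cap[0,1]\ne\emptyset,\qquad 1\in I(t^1),\qquad I\big(\tfrac12(t^0+t^1)\big)\subseteq[0,\theta].\tag{7}$$

*Proof.* For J ⊆ [0,∞), put T(J) = {t : I(t) ∩ J ≠ ∅}. The following hold for all lengths on N − f.

* Each I(t) is an interval. Indeed, xy is locked in N + xy, by Lemma 2(2) with N and O exchanged.
* T(J) is an interval for each compact interval J. Indeed, f is locked in N⁺ by Lemma 2(3), and (F4) applies.

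Form A′ from N by adding a triangle whose three vertices are all adjacent to x and y. We check that A′ has no clique separator.

For any clique K of N, every component of N − K contains x or y, since otherwise K would separate A. So no clique of N separates A′. A clique K that contains a new vertex meets N in at most one vertex, which is x or y. Then N − K is connected, and it is adjacent to every remaining new vertex. So such a clique does not separate A′ either.

By Lemma 2(1), A′ has a model of K₅ separating the ends of f. By Theorem SS, there are lengths on A′ − f for which the attainable squared lengths of f do not form an interval. These attainable values form the set T(J), where J is the set of distances between x and y allowed by the added copy of K₅ − xy. So J is not an interval.

If the new triangle were collinear, x and y would range independently over connected sets, and J would be an interval. So the triangle is not collinear, and J = {s₀,s₁} with s₀ < s₁. The intervals T({s₀}) and T({s₁}) must then be nonempty and disjoint.

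Choose t⁰ ∈ T({s₀}). The interval I(t⁰) contains s₀ but not s₁, so it lies in [0,s₁). Let t¹ be a point of the nonempty closed set T([s₁,∞)) that is nearest to t⁰. Choose s ∈ I(t¹) with s ≥ s₁. Then I((t⁰+t¹)/2) is a compact subset of [0,s). Rescale all lengths so that s = 1. ∎

If the neck is the single edge f = xy, then (7) holds with t⁰ = 0, t¹ = 1 and θ = 3/4.

### Completion of the proof of Theorem A

Suppose (H,F) is 3-convex but violates (C₃). Sections of convex sets are convex, so (H,F′) is 3-convex for every F′ ⊆ F. By Theorem SS, each edge of F is locked in every atom containing it.

Hence some atom A has a model of some M in which locked edges f₁, f₂ ∈ F lie inside different branch sets W₁, W₂. We may assume F = {f₁,f₂}.

**Removing extra adjacencies.** We may also assume that two branch sets touch only if they are adjacent in M. Otherwise M = K₂,₂,₂ and two opposite branch sets touch. By Lemma 1, (S2) and (S3), neither of them is W₁ or W₂. The other four branch sets form a cycle in M. Merge two consecutive ones, other than the pair {W₁,W₂}. This gives a model of K₅ in which f₁ and f₂ still lie in different branch sets, and we use this model instead.

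**Non-convexity in A.** By Lemma 1, Wᵢ has a split (Xᵢ,Yᵢ) whose neck Nᵢ contains fᵢ. Delete the edges and interior vertices of both necks. Then contract X₁, Y₁, X₂, Y₂ and each of the other branch sets. Up to parallel edges, the result is a double split Q of M.

Choose lengths on both graphs Nᵢ − fᵢ that satisfy (7), with a common θ. Apply Proposition 3 to Q and θ, and scale Nᵢ by the factor rᵢ. Write tᵢ⁰ and tᵢ¹ for the scaled values of t⁰ and t¹. Give length zero to every edge inside a contracted set. Give every other edge outside the necks the length of its image in Q.

By (F1) and Proposition 3(b), both (t₁¹,t₂⁰) and (t₁⁰,t₂¹) lie in the Cayley configuration space of A. Their midpoint does not. It would force ρ₁ ≤ θr₁ and ρ₂ ≤ θr₂, contrary to Proposition 3(a).

**Extension to H.** It remains to extend the two realizations of A to H so that they have equal lengths outside F. Let D be a component of H − V(A), and let K be its neighbourhood, which is a clique by (F5). In each realization we put all of D at a single point. If K is empty, any point will do.

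If some w ∈ K is not an end of an edge of F inside K, put D at the position of w. The distances from w to the vertices of K are the same in both realizations.

Otherwise K is covered by edges of F inside K. It cannot contain both f₁ and f₂, since by (S2) and (S3) the two ends of f₁ cannot both touch W₂. So K consists of the two ends of one fᵢ. Put D at a fixed, sufficiently large distance from both ends.

The Cayley configuration space of H now contains the two points but not their midpoint. This contradiction, together with §4, proves Theorem A. ∎

### Proof of Corollary C

(1) Condition (C₃) holds for F if and only if it holds for all subsets of F of size at most two.

For sharpness, let H be a double split of K₅ together with the edges fᵢ = xᵢyᵢ. Proposition 3 with θ = 3/4 shows that (H,{f₁,f₂}) is not 3-convex.

In any model in H, each of the four vertices of degree three lies in a branch set of size at least two. As H has seven vertices, these four must form two branch sets of size two. They induce a path whose only perfect matching is {f₁,f₂}. So both edges are locked, and each has the 3-SIP.

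(2) The atoms can be found in polynomial time [3]. For each atom A, consider each pair of vertices covered by F ∩ E(A). Test whether A has a K₅ or K₂,₂,₂ minor with these two vertices in different branch sets. This is a rooted minor problem of fixed size, so it can be solved in polynomial time [5]. By (F2), these tests decide (C₃).

Interval constraints reduce to distance constraints by subdividing the edges concerned, using (F4). ∎

## 7. Dimensions d ≥ 4

### 7.1 Tools

To *eliminate* a vertex is to delete it and make its neighbourhood a clique. If eliminating a vertex of degree at most d leaves a d-flattenable graph, then the original graph is d-flattenable, by (F1). Graphs on at most d + 1 vertices are d-flattenable, and hence so are non-complete graphs on d + 2 vertices. This is the usual argument for partial d-trees [2]; elimination goes back to [6].

It follows that a graph with complement Γ is d-flattenable in each of the following cases.

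* **(E1)** It has d + 3 vertices, and Γ contains a path on four vertices. Eliminate the two middle vertices.
* **(E2)** It has d + 4 vertices, and Γ contains a triangle whose vertices all have Γ-degree at least 3. Eliminate these three vertices.
* **(E3)** It has d + 4 vertices, and Γ contains a 4-cycle with two consecutive vertices of Γ-degree at least 3. Eliminate these two vertices. The other two vertices of the cycle stay nonadjacent.

In the other direction, we extend the argument of [2] for K₂,₂,₂.

**Lemma 5.** *Suppose the vertices of a graph are partitioned into a cycle and a d-clique, and each vertex of the clique has at least two neighbours on the cycle. Then the graph is not d-flattenable.*

*Proof.* Place the vertices of the cycle, in order, at distinct points of a line. Place the clique so that the whole configuration has dimension d + 1. One edge of the cycle is as long as all the others together, so every realization places the cycle congruently. The distances from a point to two points of a line determine its distances to all points of that line. So all pairwise distances are determined, and every realization has dimension d + 1. ∎

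Fix d ≥ 4, and let C be a set of d − 3 vertices. Define a graph L as follows.

* On the d + 2 vertices V₀ = C ∪ {a,s,t,s′,t′}, it has all edges except st and s′t′.
* A further vertex u is adjacent to a, s, s′.
* A further vertex v is adjacent to a, t, t′.
* It has the edge f = uv.

Our examples are

$$H_1=L-as-at',\qquad H_2=L-as'-at'+s't'.$$

**Lemma 6.** *If D is any set of edges from a to {s,t,s′,t′}, then f has the d-SIP in L − D.*

*Proof.* Fix lengths on the connected graph L − D − f. We show that the compact set of squared distance matrices of its realizations in ℝᵈ is connected. We use twice the fact that a compact metric space is connected if it maps continuously onto a connected metric space with connected fibres.

First project to the squared lengths of D. The graph L − f is d-flattenable, as one sees by eliminating u and v. So the image is convex by (F3). We may therefore restrict to one fibre, in which all lengths of L − f are fixed.

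Next project to the squared lengths of st and s′t′. By (F1), the image consists of all pairs attained by realizations of L[V₀] in ℝᵈ. The pairs attained in arbitrary dimension form a compact convex set P ⊂ ℝ². It is an affine slice of the cone of positive semidefinite Gram matrices of order d + 1, and the pairs attained in ℝᵈ correspond to the singular matrices.

If the slice contains a positive definite matrix, then P is two-dimensional and the image is its boundary. Otherwise the image is all of P. In both cases the image is connected.

In a fibre of this second projection, the points of V₀ are fixed up to isometry. The vertices u and v range independently over intersections of three spheres in ℝᵈ. Since d ≥ 4, each intersection is a point or a sphere of positive dimension. So the fibre is connected. ∎

### 7.2 Proof of Theorem B(1)

By Lemma 6, f has the d-SIP in H₁.

The vertices of H₁ are partitioned into the induced cycle u v t′ s and the d-clique R = C ∪ {a,t,s′}. The neighbours on the cycle are as follows.

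| Vertex of R | a | t | c ∈ C | s′ |
|---|---|---|---|---|
| Neighbours on the cycle | u, v | v, t′ | t′, s | s, u |

By Lemma 5, H₁ is not d-flattenable, so it has a d-model. The complement of H₁/f contains the path t s a t′, so H₁/f is d-flattenable by (E1). Hence every d-model in H₁ separates u and v.

It remains to check that H₁ has no clique separator. Let K be a clique. It meets the cycle in a subset of one edge, so the rest of the cycle is connected. Also R ∖ K is a clique.

If K misses the cycle, then every vertex of R ∖ K is adjacent to the cycle. Otherwise, choose an edge of the cycle disjoint from K, and a vertex of R adjacent to its two ends. That vertex has no other neighbours on the cycle, so it is not in K. In both cases H₁ − K is connected. Thus (H₁,{f}) violates (C_d). ∎

### 7.3 Proof of Theorem B(2)

**Failure of the d-SIP.** Place the d vertices C ∪ {a,s′,t′} so that they span a hyperplane of ℝᵈ. Place s and t off this hyperplane. Put u at the midpoint of as and v at the midpoint of at. Take the resulting lengths on H₂ − f.

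Every realization has the same midpoint relations. So the lengths of us′, ss′ and as determine the distance from a to s′. In the same way, the distance from a to t′ is determined. Hence all distances in V₀ are determined except the distance from s to t.

That distance takes exactly two values, according to whether s and t lie on the same side of the hyperplane. The length of f is half of it, so it also takes exactly two values.

**Verification of (C_d).** The complement Γ of H₂ is the union of the paths

u t s v,  u t′ a s′ v,  and u c v for c ∈ C.

It has the symmetry (u v)(s t)(s′ t′).

*Claim 1. H₂/f is not d-flattenable.*

Let w be the contracted vertex. Apply Lemma 5 to the triangle w s a and the clique C ∪ {t,s′,t′}.

*Claim 2. H₂/e is d-flattenable for every edge e ≠ f.*

By (E1), it suffices to find a four-vertex path in Γ that avoids the ends of e.

Suppose e avoids u and v. If it also avoids one of the first two paths listed above, we are done. Otherwise it has one end in {s,t} and the other in {t′,a,s′}. Then t u c v or u c v s avoids it.

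For e = us, use c v s′ a. For e = us′ or e = ua, use c v s t. The edges at v are symmetric.

*Claim 3. H₂ − ua − va is d-flattenable, and so is H₂ − e for every edge e ∉ {ua,va}.*

Deleting an edge from H₂ adds it to Γ. Its ends then have Γ-degree at least 3, as do u and v. Up to symmetry, the following table covers every case except e = s′t′. Here c, c′ ∈ C.

| Deleted edges | Cycle in the complement | Rule |
|---|---|---|
| cc′ | c c′ u | (E2) |
| cs | c s v | (E2) |
| cs′ | c s′ v | (E2) |
| ss′ | s s′ v | (E2) |
| ca | c a s′ v | (E3) |
| as | a s v s′ | (E3) |
| st′ | s t′ u t | (E3) |
| us | u s v c | (E3) |
| us′ | u s′ v c | (E3) |
| uv | u v s t | (E3) |
| ua and va | u a v c | (E3) |

It remains to treat J = H₂ − s′t′ = L − as′ − at′. In J, the vertices s′ and t′ are nonadjacent. Their neighbourhoods are C ∪ {s,t,u} and C ∪ {s,t,v}, each of size d.

Fix lengths on J − f that are realizable in some dimension. Among realizations in all dimensions, choose one that minimizes or maximizes the length of f. Both extremes exist by compactness.

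We claim that the d + 2 points other than s′ and t′ are affinely dependent. If they were independent, we could vary the distance from u to v in both directions while keeping all their other mutual distances fixed. Neither of the two neighbourhoods contains both u and v, so s′ and t′ could be reattached. This contradicts extremality.

So these d + 2 points fit in ℝᵈ. Since s′ and t′ have degree d, they can be reattached inside ℝᵈ. Thus both extreme lengths of f are attained in ℝᵈ. By Lemma 6, so is every length between them. Hence J is d-flattenable, which proves Claim 3.

Now suppose that a minor-minimal non-d-flattenable graph M has a model in H₂ separating u and v. By Claim 2, every branch set is a single vertex, so M is a spanning subgraph of H₂. By Claim 3, M is one of H₂, H₂ − ua and H₂ − va.

In each case M/f = H₂/f, which is not d-flattenable by Claim 1. This contradicts the minimality of M. So no d-model in H₂ separates u and v. By (F2), the same holds in every atom containing f, and (H₂,{f}) satisfies (C_d). ∎
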